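\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=6ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\AK}{\mathcal{A}_K}
\newcommand{\dg}{\,\mathrm{d}\gamma_n}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\mv}{mv}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential inequalities via moments]{Sharp exponential inequalities for
the Ornstein--Uhlenbeck operator: a proof via moments}
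\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the sharp exponential inequalities of Cianchi, Musil
and Pick for the Ornstein--Uhlenbeck operator, including all critical cases and
the existence of extremals. The exponential is expanded in a power series, and
consecutive moments are compared by Nelson's hypercontractive estimate.
Isoperimetry, rearrangements and Orlicz duality are not needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\gamma_n$ be the standard Gauss measure on $\rn$, $n\ge1$, and let
\[
  \LL u=\Delta u-x\cdot\nabla u
\]
be the Ornstein--Uhlenbeck operator, on its natural domain
$\DD\subset L^2(\gamma_n)$. Cianchi, Musil and Pick \cite{CMP} found exactly how
much exponential integrability passes from $\LL u$ to $u$. Their results are
Gaussian counterparts of the inequalities of Moser \cite{Mo} and Adams \cite{Ad}.
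The purpose of this note is to give them a simpler proof.

For $\beta>0$, write $\exp^\beta(\tau)=e^{\tau^\beta}$, and let $\Exp^\beta$ be
the greatest convex minorant of $\exp^\beta$ on $[0,\infty)$. The two functions
coincide for large $\tau$, and everywhere if $\beta\ge1$. Let $\m(u)$ be either
the mean value $\mv(u)$ or the median $\med(u)$. The question is whether
\begin{equation}\label{sup}
  \sup_u\int_\rn\exp^\beta(\theta|u|)\dg<\infty,
\end{equation}
where $u$ ranges over the functions in $\DD$ that satisfy $\m(u)=0$ and a given
constraint on $\LL u$. We call such functions \emph{admissible}. The main theorem
of \cite{CMP} concerns the constraint
\begin{equation}\label{int}
  \int_\rn\Exp^\beta(|\LL u|)\dg\le M,\qquad\text{where $M>1$.}
\end{equation}

\begin{theorem}[Integral form]\label{T:int}
Let $\beta,\theta>0$, and impose constraint \eqref{int}.
\begin{enumerate}
\item Suppose that $\theta<\frac2\beta$, or that $\theta=\frac2\beta$ and
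$\beta\le1$. Then \eqref{sup} is true for all $M>1$.
\item Suppose that $\theta=\frac2\beta$ and $\beta>1$. Then \eqref{sup} is true
for $M$ close to $1$. For large $M$, the integral in \eqref{sup} is infinite for
some admissible $u$.
\item Suppose that $\theta>\frac2\beta$. Then, for all $M>1$, the integral in
\eqref{sup} is infinite for some admissible $u$.
\end{enumerate}
\end{theorem}

The other three main results of \cite{CMP} cost only a few more lines, so we
include them. Let $B$ be a Young function, that is, a nonnegative convex function
on $[0,\infty)$ with $B(0)=0$, such that
\begin{equation}\label{BN}
  B(\tau)=Ne^{\tau^\beta}\quad\text{for $\tau>\tau_0$,}
\end{equation}
where $N,\tau_0>0$. The bound $\|\LL u\|_{L^B}\le1$ for the Luxemburg norm means
that
\begin{equation}\label{norm}
  \int_\rn B(|\LL u|)\dg\le1.
\end{equation}

\begin{theorem}[Norm form]\label{T:norm}
Let $\beta,\theta,N>0$, and impose constraint \eqref{norm}, with $B$ as in
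\eqref{BN}.
\begin{enumerate}
\item Suppose that $\theta<\frac2\beta$, or that $\theta=\frac2\beta$ and
$\beta\le1$. Then \eqref{sup} is true for all such $B$.
\item Suppose that $\theta=\frac2\beta$ and $\beta>1$. Then \eqref{sup} is true
for one such $B$. For another, the integral in \eqref{sup} is infinite for some
admissible $u$.
\item Suppose that $\theta>\frac2\beta$. Then, for all such $B$, the integral in
\eqref{sup} is infinite for some admissible $u$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence of maximizers]\label{T:max}
For $\beta\in(0,1]$ and $\theta=\frac2\beta$, the supremum in \eqref{sup} is a
maximum under each of the constraints \eqref{int} and \eqref{norm}.
\end{theorem}

\begin{theorem}[$L^\infty$ norm]\label{T:inf}
Impose the constraint $\|\LL u\|_{L^\infty}\le1$. For $0<\eta<2$, the integral
$\int_\rn\exp\exp(\eta|u|)\dg$ is bounded over all admissible $u$. For
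$\eta\ge2$, it is infinite for some admissible $u$.
\end{theorem}

These are Theorems 1.1--1.4 of \cite{CMP}, with one small addition: in parts
(ii), failure is shown by a single function rather than by a sequence.

The proof in \cite{CMP} starts from a rearrangement estimate, which is deduced in
\cite{CMP2} from the Gaussian isoperimetric inequality. It then computes a
two-term expansion of an implicitly defined Orlicz norm. We replace all of this
by Nelson's theorem \cite{Ne} and Stirling's formula. Nelson's theorem is
equivalent to Gross' logarithmic Sobolev inequality \cite{Gr}, which follows from
the isoperimetric inequality, so the quoted input is weaker as well.

The closest earlier work in this direction is that of Barki, Bobkov, Bou Dagher
and Roberto \cite[Theorem~3.9]{BBBR}. For $\beta=1$, they derive an exponential
bound for $u$ in terms of $\LL u$ from the logarithmic Sobolev inequality, for
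general diffusion operators. The tools used below are classical. Summing moments
to obtain an exponential inequality is the method of Trudinger \cite{Tr}. The
growth of $L^p$ norms under a logarithmic Sobolev inequality was studied by Aida
and Stroock \cite{AS} and by Rothaus \cite{Ro}, and hypercontractivity is a
standard way of bounding $\LL^{-1}$ on $L^p$, see \cite[Section~1.4]{Nu}. Our
treatment of a summable sequence in Lemma~\ref{L:step} imitates the weighted
proofs of Carleman's inequality \cite[Section~9.12]{HLP}. The contribution of
this note is that these tools are accurate enough to decide the critical case,
for every $\beta$.

\section{Outline of the approach}

This section is only a guide to the proofs. Throughout the paper,
\[
  \alpha=1/\beta,
\]
so that the critical value of $\theta$ is $2\alpha$, and $\|\cdot\|_p$ is the norm
of $L^p(\gamma_n)$.

\subsection*{Hypercontractivity}
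Nelson's theorem bounds $\|u\|_{\beta k}-\|u\|_{\beta(k-1)}$ by about
$\frac1{2k}\|\LL u\|_{\beta k}$. The constraint bounds $\|\LL u\|_{\beta k}$ by
about $(k/e)^\alpha$. Summing over $k$ bounds $2\alpha\|u\|_{\beta k}$ by about
$(k/e)^\alpha$, which explains the critical value.

\subsection*{The critical case}
The terms of the series of $\int\exp^\beta(|\LL u|)\dg$ are summable, so on
average they are at most of order $1/k$. This outweighs the factor $\sqrt k$ in
Stirling's formula, and gives a gain of order $k^{\alpha-2}\log k$ at the $k$-th
step. The total gain is infinite exactly when $\beta\le1$. For $\beta>1$ it is
finite, and then the size of the low moments matters.

\subsection*{Optimality and maximizers}
The counterexamples are explicit functions of one variable. The upper bounds give
one summable majorant for the series of all admissible functions, and maximizers
follow by dominated convergence.

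\subsection*{Article structure}
Section~\ref{S:spaces} lists the quoted facts. The upper bounds are proved in
Section~\ref{S:basic} and the examples are given in Section~\ref{S:sharp}.
Sections~\ref{S:proofs} and~\ref{S:max} deduce the theorems.

\section{Function spaces}\label{S:spaces}

\subsection*{The domain and the semigroup}
Let $W^{1,2}$ be the space of weakly differentiable functions $u$ with
$u,|\nabla u|\in L^2(\gamma_n)$. As in \cite{CMP}, we say that $u\in\DD$ and
$\LL u=f$ if $u\in W^{1,2}$, $f\in L^2(\gamma_n)$ and
\begin{equation}\label{weak}
  \int_\rn\nabla u\cdot\nabla w\dg=-\int_\rn fw\dg\quad\text{for all $w\in W^{1,2}$.}
\end{equation}
This operator generates the Ornstein--Uhlenbeck semigroup $(P_t)_{t\ge0}$, which
is contractive on every $L^p(\gamma_n)$, $p\ge 1$. In particular,
\begin{equation}\label{gen}
  u=P_tu-\int_0^tP_s\LL u\,\mathrm ds\quad\text{for $u\in\DD$ and $t\ge0$.}
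\end{equation}
We use Nelson's theorem,
\begin{equation}\label{nelson}
  \|P_tg\|_p\le\|g\|_q\quad\text{if $1<q\le p<\infty$ and $e^{2t}=\frac{p-1}{q-1}$,}
\end{equation}
and the Gaussian Poincar\'e inequality,
\begin{equation}\label{poinc}
  \|u-\mv(u)\|_2\le\|\nabla u\|_2\quad\text{for $u\in W^{1,2}$.}
\end{equation}
For these textbook facts, see \cite[Sections 2.7 and 4.1]{BGL} and
\cite[Section~1.4]{Nu}.

\subsection*{Medians}
By definition, $\med(u)=\inf\{\mu:\gamma_n(u>\mu)\le\frac12\}$. For
$u\in W^{1,2}$, this is the only number $\mu$ such that
\begin{equation}\label{med}
  \gamma_n(u>\mu)\le\tfrac12\quad\text{and}\quad\gamma_n(u<\mu)\le\tfrac12.
\end{equation}
Indeed, truncating $u$ between two such numbers would give a Sobolev function
with exactly two values. This is impossible, since its gradient would vanish a.e.

\subsection*{Functions of one variable}
Let $v\in C^1(\R)$ be odd, with $v'$ locally Lipschitz and $v''$ of at most
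polynomial growth. By integration by parts and symmetry, the function
$u(x)=v(x_1)$ satisfies
\begin{equation}\label{oned}
  u\in\DD,\qquad \LL u=v''(x_1)-x_1v'(x_1),\qquad \mv(u)=\med(u)=0.
\end{equation}
All our examples have this form.

\section{Basic estimates}\label{S:basic}

\begin{lemma}\label{L:pq}
Let $2\le q\le p<\infty$, and let $u\in\DD$ with $\LL u\in L^p(\gamma_n)$. Then
\begin{equation}\label{pq}
  \|u\|_p\le\|u\|_q+\frac12\log\Bigl(\frac{p-1}{q-1}\Bigr)\|\LL u\|_p.
\end{equation}
Moreover, $\|\nabla u\|_2\le\|\LL u\|_2$ and, if $\m(u)=0$,
\begin{equation}\label{pp}
  \|u\|_p\le\bigl(3+\tfrac12\log p\bigr)\|\LL u\|_p.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gen}, $\|u\|_p\le\|P_tu\|_p+t\|\LL u\|_p$. Choosing $t$ as in
\eqref{nelson} gives \eqref{pq}.

Taking $w=u-\mv(u)$ in \eqref{weak} and using \eqref{poinc}, we get
$\|w\|_2\le\|\nabla u\|_2\le\|\LL u\|_2$. By \eqref{med}, $|w|\ge|\med(u)-\mv(u)|$
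on a set of measure at least $\frac12$, so $|\med(u)-\mv(u)|\le\sqrt2\,\|w\|_2$.
Hence $\|u\|_2\le3\|\LL u\|_2$ under either normalization, and \eqref{pp} follows
from \eqref{pq} with $q=2$.
\end{proof}

Fix $K>1$ and set
\[
  \AK=\Bigl\{u\in\DD:\ \m(u)=0,\ \int_\rn\exp^\beta(|\LL u|)\dg\le K\Bigr\}.
\]
In the rest of this section, $C$ denotes positive constants that depend only on
$\beta$ and $K$. Since $\tau^pe^{-\tau^\beta}$ is bounded, \eqref{pp} shows that
\begin{equation}\label{low}
  \|u\|_p+\|\LL u\|_p\le C(p,\beta,K)\quad\text{for $u\in\AK$ and $2\le p<\infty$.}
\end{equation}
Expanding the exponential gives
\begin{equation}\label{series}
  \int_\rn\exp^\beta(\theta|u|)\dg
  =1+\sum_{k=1}^\infty\Bigl(\frac\theta{2\alpha}\Bigr)^{\beta k}b_k(u),
  \quad\text{where}\quad b_k(u)=\frac1{k!}\int_\rn(2\alpha|u|)^{\beta k}\dg.
\end{equation}
Let $k_0=\lceil2\alpha\rceil+1$. For $u\in\AK$ and $k\ge k_0$, put
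\[
  d_k=2\alpha e^\alpha\|u\|_{\beta k}-k^\alpha.
\]
Recall Stirling's bounds $\sqrt k\,(k/e)^k\le k!\le e\sqrt k\,(k/e)^k$. The lower
one yields
\begin{equation}\label{bd}
  b_k(u)=\frac{(k/e)^k}{k!}\bigl(1+k^{-\alpha}d_k\bigr)^{\beta k}
  \le k^{-1/2}\exp\bigl(\beta k^{1-\alpha}d_k\bigr).
\end{equation}
It therefore suffices to bound $d_k$ from above.

\begin{lemma}\label{L:step}
Let $u\in\AK$ and $a_k=\frac1{k!}\int_\rn|\LL u|^{\beta k}\dg$, so that
$\sum_ka_k\le K$. Then
\begin{equation}\label{step}
  d_k-d_{k-1}\le-\frac{\alpha^2}2k^{\alpha-2}\log k+Ck^{\alpha-2}+Ck^{\alpha-1}a_k
  \quad\text{for $k>k_0$.}
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\LL u\|_{\beta k}=(k!\,a_k)^{\alpha/k}$. The upper Stirling bound and
the inequality $a_k\le\frac1ke^{ka_k}$ give
\[
  e^\alpha\|\LL u\|_{\beta k}\le k^\alpha e^{z_k},
  \quad\text{where}\quad z_k=\alpha\Bigl(-\frac{\log k}{2k}+\frac1k+a_k\Bigr).
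\]
Since $a_k\le K$, we have $|z_k|\le C$ and $z_k^2\le C(\frac1k+a_k)$. Thus
\[
  e^{z_k}\le1+z_k+Cz_k^2\le1-\frac{\alpha\log k}{2k}+C\Bigl(\frac1k+a_k\Bigr).
\]
Now apply \eqref{pq} with $p=\beta k$ and $q=\beta(k-1)\ge2$. Here
$\log\frac{p-1}{q-1}\le\frac1{k-1-\alpha}\le\frac1k+\frac C{k^2}$, and so
\begin{align*}
  2\alpha e^\alpha\bigl(\|u\|_{\beta k}-\|u\|_{\beta(k-1)}\bigr)
  &\le\alpha k^{\alpha-1}e^{z_k}+Ck^{\alpha-2}\\
  &\le\alpha k^{\alpha-1}-\frac{\alpha^2}2k^{\alpha-2}\log k
     +Ck^{\alpha-2}+Ck^{\alpha-1}a_k.
\end{align*}
As $k^\alpha-(k-1)^\alpha\ge\alpha k^{\alpha-1}-Ck^{\alpha-2}$, this proves
\eqref{step}.
\end{proof}

\begin{proposition}\label{P:b}
For $u\in\AK$ and $k\ge1$,
\begin{equation}\label{b}
  b_k(u)\le
  \begin{cases}
    Ck^{-1-\frac\beta{2-2\beta}}&\text{if $\beta<1$,}\\
    Ck^{C-\frac14\log k}&\text{if $\beta=1$,}\\
    \exp(Ck^{1-\alpha})&\text{if $\beta>1$.}
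  \end{cases}
\end{equation}
If $\beta>1$, there is also $\delta=\delta(\beta,K)>0$ such that
\begin{equation}\label{bsmall}
  b_k(u)\le C\exp(-\beta k^{1-\alpha})
  \quad\text{whenever $u\in\AK$ and $\|\LL u\|_1\le\delta$.}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{low}, $d_{k_0}\le C$ and each single $b_k$ is bounded on $\AK$. Hence
only large $k$ need attention. We sum \eqref{step} and insert the result in
\eqref{bd}.

Let $\beta<1$, that is, $\alpha>1$. Comparison with an integral gives
$\sum_{j\le k}j^{\alpha-2}\log j=\frac{k^{\alpha-1}\log k}{\alpha-1}+O(k^{\alpha-1})$.
Also, $\sum_{j\le k}(j^{\alpha-2}+j^{\alpha-1}a_j)\le Ck^{\alpha-1}$. Therefore
\[
  \beta k^{1-\alpha}d_k\le-\frac{\alpha\log k}{2(\alpha-1)}+C
  =-\Bigl(\frac12+\frac\beta{2-2\beta}\Bigr)\log k+C,
\]
which is the first case of \eqref{b}.

Let $\beta=1$. Then $\sum_{j\le k}\frac{\log j}j=\frac12(\log k)^2+O(1)$. Hence
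$d_k\le-\frac14(\log k)^2+C\log k$, which is the second case.

Let $\beta>1$, that is, $\alpha<1$. Then
$\sum_{j\ge1}(j^{\alpha-2}+j^{\alpha-1}a_j)\le C$, so there is $C_1=C_1(\beta,K)$
with
\begin{equation}\label{dl}
  d_k\le d_\ell+C_1\quad\text{for all $k\ge\ell\ge k_0$.}
\end{equation}
The choice $\ell=k_0$ gives the third case. To prove \eqref{bsmall}, fix instead
$\ell\ge k_0$ with $\ell^\alpha\ge C_1+2$, and let $p=\beta\ell$. By the
Cauchy--Schwarz inequality and \eqref{low},
\[
  \|\LL u\|_p^{2p}\le\|\LL u\|_1\|\LL u\|_{2p-1}^{2p-1}\le C\delta.
\]
For small $\delta$, \eqref{pp} then gives $2\alpha e^\alpha\|u\|_p\le1$, that is,
$d_\ell\le1-\ell^\alpha$. By \eqref{dl}, $d_k\le-1$ for all $k\ge\ell$, and
\eqref{bsmall} follows.
\end{proof}

\section{Sharpness}\label{S:sharp}

In this section $u(x)=v(x_1)$, as in \eqref{oned}. The variable of $v$ is called
$s$, and $t=s^2/2$. The density of $\gamma_1$ is a multiple of $e^{-t}$. Hence the
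integral in \eqref{sup} is infinite if $\theta v(s)\ge t^\alpha$ for all large $s$.

\begin{proposition}\label{P:super}
Let $\theta>2\alpha$, let $M>1$, and let $B$ be as in \eqref{BN}. Some $u\in\DD$
with $\mv(u)=\med(u)=0$ satisfies \eqref{int}, \eqref{norm} and
$\int_\rn\exp^\beta(\theta|u|)\dg=\infty$.
\end{proposition}

\begin{proof}
Fix $2\alpha/\theta<\lambda<\lambda'<1$. For $R\ge1$, let $v$ be the odd $C^1$
function with
\[
  v'(s)=\lambda\min\{(s-R)_+,1\}\,\frac{t^\alpha}s\quad\text{for $s>0$.}
\]
Then $v(s)/t^\alpha\to\lambda/(2\alpha)>1/\theta$ as $s\to\infty$, so the integral
is infinite. Moreover, $v=0$ on $[-R,R]$ and
\[
  |v''-sv'|\le\lambda t^\alpha\Bigl(1+\frac1s+\frac{|2\alpha-1|}{s^2}\Bigr)
  \quad\text{for a.e.\ $s>R$.}
\]
Thus, for large $R$, $|\LL u|$ vanishes where $|x_1|<R$ and is bounded by
$g=\lambda'(x_1^2/2)^\alpha$. Since $\lambda'<1$, both $\exp^\beta(g)$ and $B(g)$
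are $\gamma_n$-integrable. By dominated convergence, the integrals in \eqref{int}
and \eqref{norm} tend to $1$ and $0$, respectively, as $R\to\infty$.
\end{proof}

\begin{proposition}\label{P:crit}
Let $\beta>1$. Some $u\in\DD$ with $\mv(u)=\med(u)=0$ satisfies
\[
  \int_\rn\exp^\beta(|\LL u|)\dg<\infty\quad\text{and}\quad
  \int_\rn\exp^\beta(2\alpha|u|)\dg=\infty.
\]
\end{proposition}

\begin{proof}
Fix $0<\sigma<1-\alpha$, and let $v$ be smooth and odd, with
\[
  2\alpha v(s)=t^\alpha+t^{-\sigma}\quad\text{for $s\ge1$.}
\]
The second integral is infinite because $2\alpha v\ge t^\alpha$ for $s\ge1$. For
every $r\in\R$ we have $(s\partial_s-\partial_s^2)t^r=2rt^r-r(2r-1)t^{r-1}$. Hence
$sv'-v''=t^\alpha-\beta\sigma t^{-\sigma}+O(t^{\alpha-1})$. Since
$\alpha-1<-\sigma$, it follows that
\[
  |v''-sv'|^\beta=t-\bigl(\beta^2\sigma+o(1)\bigr)t^{1-\alpha-\sigma}
  \quad\text{as $s\to\infty$.}
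\]
As $1-\alpha-\sigma>0$, the first integral is finite.
\end{proof}

\section{Proofs of Theorems \ref{T:int}, \ref{T:norm} and \ref{T:inf}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:int}]
The difference $\exp^\beta-\Exp^\beta$ is bounded, so all admissible functions lie
in one class $\AK$. By \eqref{b}, the numbers $b_k(u)$ have a majorant independent
of $u$, which is summable if $\beta\le1$ and is $e^{o(k)}$ if $\beta>1$. Part (i)
now follows from \eqref{series}.

Let $\beta>1$, and take $\delta=\delta(\beta,2)$ from Proposition~\ref{P:b}.
Suppose that $1<M\le\min\{2,1+\delta^\beta\}$. Every admissible $u$ then lies in
$\mathcal A_2$ and satisfies
\[
  \|\LL u\|_1^\beta\le\int_\rn|\LL u|^\beta\dg\le M-1\le\delta^\beta.
\]
So \eqref{bsmall} and \eqref{series} give \eqref{sup} for $\theta=2\alpha$. For
large $M$, the function of Proposition~\ref{P:crit} is admissible. This proves
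(ii). Part (iii) is contained in Proposition~\ref{P:super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:norm}]
The admissible functions lie in $\AK$ with $K=e^{\tau_0^\beta}+1/N$, so (i) and
(iii) follow as above. For (ii), let $\tau_0>1$ and extend \eqref{BN} to
$[0,\tau_0]$ by a chord or by a tangent:
\[
  B_1(\tau)=Ne^{\tau_0^\beta}\frac\tau{\tau_0},\qquad
  B_2(\tau)=Ne^{\tau_0^\beta}\bigl(1+\beta\tau_0^{\beta-1}(\tau-\tau_0)\bigr)_+.
\]
Both extensions are Young functions, because $\beta>1$ and $\tau_0>1$.

By convexity, $e^{\tau^\beta}\le1+B_1(\tau)/N$ and
$\tau\le\tau_0e^{-\tau_0^\beta}B_1(\tau)/N$ for all $\tau\ge0$. For $B=B_1$, every
admissible $u$ therefore lies in $\AK$ with $K=1+1/N$, and
$\|\LL u\|_1\le\tau_0e^{-\tau_0^\beta}/N$. This $K$ does not depend on $\tau_0$.
So \eqref{bsmall} applies once $\tau_0$ is large, and \eqref{sup} holds.

On the other hand, $B_2\le N\exp^\beta$ and $B_2=0$ on $[0,\tau_0-1]$. By dominated
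convergence, the function of Proposition~\ref{P:crit} is admissible for $B=B_2$
once $\tau_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inf}]
Let $\eta<\eta'<2$. Chebyshev's inequality and \eqref{pp}, with
$p=e^{\eta'\tau}$, give
\[
  \gamma_n(|u|>\tau)\le\Bigl(\frac3\tau+\frac{\eta'}2\Bigr)^p
  \le\exp(-ce^{\eta'\tau})\quad\text{for $\tau\ge\tau_1$,}
\]
where $c,\tau_1>0$ depend only on $\eta'$. Integrating this against the derivative
of $\exp\exp(\eta\tau)$ proves the first claim.

For the second, use \eqref{oned} with $v(s)=\frac12\sgn(s)\log(1+s^2)$. For $s>0$,
\[
  v''-sv'=\frac2{(1+s^2)^2}-1\in[-1,1].
\]
Thus $u$ is admissible, while $\exp\exp(2|u|)=e^{1+x_1^2}$ is not
$\gamma_n$-integrable.
\end{proof}

\section{Existence of maximizers}\label{S:max}

\begin{proof}[Proof of Theorem \ref{T:max}]
Let $\{u_j\}$ be a maximizing sequence. It lies in some $\AK$. By \eqref{low} and
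Lemma~\ref{L:pq}, $\{u_j\}$ is bounded in $W^{1,2}$ and $\{\LL u_j\}$ is bounded in
$L^2(\gamma_n)$. Along a subsequence, $u_j\rightharpoonup u$ and
$\LL u_j\rightharpoonup f$ weakly in these spaces, and $u_j\to u$ a.e.\ by
Rellich's theorem on balls. Since \eqref{low} holds for all finite $p$, we get
$u_j\to u$ in $L^p(\gamma_n)$ for all finite $p$.

The limit is admissible. Indeed, $\LL u=f$ by \eqref{weak}. Each constraint
confines $\LL u_j$ to a convex subset of $L^2(\gamma_n)$, which is closed by
Fatou's lemma, and hence weakly closed. The condition $\mv(u_j)=0$ passes to the
limit by convergence in $L^1$, and the condition $\med(u_j)=0$ does so by
\eqref{med} and Fatou's lemma.

Finally, $b_k(u_j)\to b_k(u)$ for each $k$, and \eqref{b} provides a summable
majorant. By \eqref{series} and dominated convergence, $u$ attains the supremum.
\end{proof}

\begin{remark}
In \cite{CMP}, maximizers are obtained from an improved integrability theorem
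(Theorem~8.1 of the arXiv version), which is not needed here. For $\beta=1$, that
theorem has the coefficient $\frac54$ where \eqref{b} has $\frac14$. The value
$\frac54$ is too large. It would make $e^{2|u|+(\log_+|u|)^2}$ integrable whenever
$\m(u)=0$ and $e^{|\LL u|}$ is integrable. However, in the notation of
Section~\ref{S:sharp}, let $v$ be smooth and odd with $2v=t-\frac12(\log t)^2$ for
large $s$. Then $sv'-v''=t-\log t+O(1)$, so $e^{|\LL u|}$ is integrable, whereas
$2v+(\log v)^2\ge t$ for large $s$. The discrepancy appears to come from the sign
of the second term in Lemma~4.3 of that version. It does not affect the
statements of Theorems~\ref{T:int}--\ref{T:inf}.
\end{remark}

\end{document}
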